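\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathscr G}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\lra}{\longleftrightarrow}
\newcommand{\cm}{\mathsf c}
\newcommand{\bo}{\mathbf o}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}

\title[Subcritical spatial preferential attachment]{Subcritical components of spatial\\ preferential attachment networks}
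\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bf Abstract:} In the age-based spatial preferential attachment network, vertices arrive at random positions of a torus and link to all earlier vertices within a range that favours the old ones. At time $n$ the largest degree is of order $n^\gamma$, where $\gamma\in(0,1)$ is a parameter. We show that below the percolation threshold the largest component has size $n^{\alpha+o(1)}$, for an exponent $\alpha\in(\gamma,1)$ that depends on the edge density. The same exponent determines the annulus crossing probabilities, the one-arm exponent and the tail of the component size in the local limit, the age-dependent random connection model. In dimension one the results hold in the entire subcritical phase. In higher dimensions they hold as long as annuli of some fixed aspect ratio are not crossed with probability tending to one, which is the case on a nonempty interval of densities for every $\gamma$.}
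\end{quote}

\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
In a static scale-free graph, a large subcritical component usually owes its size to one strong vertex. Janson~\cite{Jan} showed for the configuration model and for rank-one graphs that the largest subcritical component is of the order of the largest degree. Spatial graphs obey a similar principle. Jacob, Kerriou, Linker and M\"orters~\cite{JKLM} prove that in a quantitatively subcritical geometric inhomogeneous random graph, paths of at most two edges account for the order of the crossing probabilities. The resulting exponents are explicit and do not depend on the density. Jahnel, L\"uchtrath and Ortgiese~\cite{JLO} find exponents of the same kind in the soft Boolean model.

Networks that grow by preferential attachment behave differently. For a non-spatial graph of this type, M\"orters and Schleicher~\cite{MS} showed that the largest subcritical component exceeds the largest degree by a power of the graph size, and that this power varies with the density. Banerjee, Bhamidi, van der Hofstad and Ray~\cite{BBHR} study the same phenomenon for uniform attachment. These graphs are locally trees, and their exponents can be read off from branching processes.

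Spatial preferential attachment networks~\cite{JM,GGLM} are designed to have many short cycles. It is known when they have a subcritical phase~\cite{GLM}, see also~\cite{GM,GL}. The size of the largest component in that phase has, to our knowledge, remained open at every positive density, as have the tails of the size and diameter of a typical component. Two difficulties stand in the way. First, there is no branching process to compare with: for $\gamma\ge\frac12$ a subcritical phase exists although the expected number of paths of length two from a typical vertex is infinite. Second, the model is scale invariant, so that the probability of crossing an annulus of fixed aspect ratio never tends to zero. The renormalisation results of~\cite{JJL,JKLM} therefore do not apply.

In this paper we determine these quantities on the polynomial scale, in terms of a single exponent. The method comes from~\cite{JKLM}. There a path is cut at an intermediate scale and the pieces are separated by the van den Berg--Kesten inequality. Balls and single strong vertices are treated side by side as starting points, and a crude bound is improved in finitely many bootstrap steps. We cut at an intermediate \emph{birth time} in place of an intermediate radius. Combined with a comparison between vertices of different strength, this gives an exactly submultiplicative quantity, whose growth rate is our exponent. The bootstrap then transfers this rate from a mean to the largest component.

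Several other ideas are borrowed. Decomposition by levels is used by Hutchcroft~\cite{Hut20} for percolation on nonunimodular graphs, and the splitting of a large cluster into disjoint witnesses is inspired by~\cite{Hut21}. Our definition of the quantitatively subcritical phase is that of Chang and Sapozhnikov~\cite{CS} for loop percolation. For the Brownian loop soup, another scale-invariant model, one-arm exponents are constructed in~\cite{JL,Gao}.

\subsection{Background and description of the model}
Fix $d\ge1$, $\gamma\in(0,1)$ and an edge density $\beta>0$. A vertex is a pair $\x=(x,s)$ of a position and a birth time $s>0$. Vertices $(x,s)$ and $(y,t)$ are adjacent if and only if
\[
|x-y|\le \rho(s,t):=\big(\beta\,(s\wedge t)^{-\gamma}(s\vee t)^{\gamma-1}\big)^{1/d}.
\]
The range $\rho$ decreases in both arguments.

Apply this rule to a unit intensity Poisson process on $(\R^d/\Z^d)\times(0,\infty)$, using the torus distance. Let $G_n$ be the graph induced by the vertices born by time $n$. This is the \emph{age-based spatial preferential attachment network} of~\cite{GGLM} with indicator profile. Its degree distribution has power-law exponent $1+1/\gamma$, and its largest degree is $n^{\gamma+o(1)}$.

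The same rule on $\R^d\times(0,\infty)$ defines a graph $\G$. For $I\subset(0,\infty)$ let $\G_I$ be the subgraph induced by the vertices born in $I$. The graph $\G_{(0,1]}$ is the \emph{age-dependent random connection model}, which is the local limit of $G_n$~\cite{GGLM}. Let $\beta_c$ be the supremum of the $\beta$ for which it has no infinite component. We have $\beta_c>0$ by~\cite{GLM}, and Gracar and Lees~\cite{GL} showed that $\beta_c$ is finite even for $d=1$.

Write $B(x,r)$ for the open ball, $B(r)=B(0,r)$, and $\omega$ for the volume of $B(1)$. For $A,A'\subset\R^d$ we write $A\lra A'$ if a path joins a vertex positioned in $A$ to one positioned in $A'$. Paths are finite and self-avoiding. Define
\[
\theta_{r,R}:=\P\big(B(r)\lra B(R)^\cm\text{ in }\G_{(0,1]}\big)
\]
and
\[
\widehat\beta_c:=\sup\Big\{\beta>0\colon \limsup_{r\to\infty}\theta_{r,Kr}<1\text{ for some }K>1\Big\}.
\]
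We call $0<\beta<\widehat\beta_c$ the \emph{quantitatively subcritical phase}. An infinite component crosses every annulus with sufficiently large inner radius, so $\widehat\beta_c\le\beta_c$.

To define the exponent, add the vertex $\bo=(0,1)$ to $\G_{[1,\infty)}$ and let $\cC$ be its component. Put
\begin{equation}\label{eq:m}
m(T):=\E\sum_{(y,t)\in\cC,\ t\le T}\Big(\frac Tt\Big)^{\gamma}\quad\text{for }T\ge1,
\qquad
\alpha=\alpha(\beta):=\inf_{T>1}\frac{\log m(T)}{\log T}.
\end{equation}
The weight $(T/t)^\gamma$ is the order of the degree of $(y,t)$ at time $T$. Note that the paths defining $\cC$ may use vertices born after $T$.

\medskip\noindent\textbf{Notation.}
Constants $c,C\in(0,\infty)$ may change from line to line. Events indexed by $T$ hold \emph{with overwhelming probability}, abbreviated w.o.p., if they fail with probability $O(T^{-p})$ for every $p$ as $T\to\infty$.

\subsection{Main results}
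We first describe the range of densities covered by our theorems.

\begin{proposition}\label{prop:phase}
We have $\widehat\beta_c>0$ for all $d\ge1$ and $\gamma\in(0,1)$. If $d=1$, then $\widehat\beta_c=\beta_c$.
\end{proposition}

Our main theorem identifies the size of the largest component.

\begin{theorem}[Largest subcritical component]\label{thm:largest}
Let $0<\beta<\widehat\beta_c$. Then $\gamma<\alpha<1$, and the number $S_n$ of vertices in the largest component of $G_n$ satisfies
\[
\lim_{n\to\infty}\frac{\log S_n}{\log n}=\alpha\qquad\text{almost surely.}
\]
\end{theorem}

\begin{remark}
The largest component thus exceeds the largest degree by a power of $n$, however small the density. This includes the range $\gamma\ge\frac12$, in which the non-spatial graph has no subcritical phase.
\end{remark}

For the next two results let $\P^*$ be the law of $\G_{(0,1]}$ with an additional vertex $(0,U)$, where $U$ is uniform on $(0,1]$. Let $\cC^*$ be the component of this typical vertex.

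\begin{theorem}[Crossing probabilities and one-arm exponent]\label{thm:cross}
Let $0<\beta<\widehat\beta_c$. Uniformly in $r\ge1$, as $R/r\to\infty$,
\[
\theta_{r,R}=(r/R)^{d(1-\alpha)+o(1)}.
\]
Moreover, $\P^*\big((0,U)\lra B(R)^\cm\big)=R^{-d(1-\alpha)+o(1)}$ as $R\to\infty$.
\end{theorem}

\begin{theorem}[Size of a typical component]\label{thm:size}
Let $0<\beta<\widehat\beta_c$. As $k\to\infty$,
\[
\P^*(|\cC^*|\ge k)=k^{-\frac{1-\alpha}{\alpha}+o(1)}.
\]
\end{theorem}

In contrast to the exponents in~\cite{JKLM,JLO}, all of these depend on the density.

\begin{theorem}[Dependence on the density]\label{thm:small}
The function $\alpha$ is nondecreasing, and
\[
\alpha(\beta)=\gamma+\omega\beta+o(\beta)\qquad\text{as }\beta\downarrow0.
\]
\end{theorem}

\begin{remark}
For $\gamma<\frac12$, the non-spatial graph with the same expected degrees has exponent $\frac12-\big((\frac12-\gamma)^2-\omega\beta(1-2\gamma)\big)^{1/2}$, see~\cite{MS}. The two exponents agree to first order in $\beta$. We have no closed formula for $\alpha$.
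\end{remark}

\begin{remark}
For $d=1$ the theorems cover every $\beta<\beta_c$. For $d\ge2$ we expect that $\widehat\beta_c=\beta_c$, but we do not prove it. We treat only the indicator profile.
\end{remark}

\textbf{Outline.} In Section~\ref{sec:prelim} we show that vertices born late cannot cross long distances on their own, and we prove Proposition~\ref{prop:phase}. Section~\ref{sec:exp} contains the geometric argument, Proposition~\ref{prop:geo}, and the bounds on $\alpha$. In Section~\ref{sec:boot} we pass from the mean $m(T)$ to actual component sizes, with the bootstrap of Proposition~\ref{prop:boot} as the central step. The theorems are assembled in Section~\ref{sec:proofs}.

\section{Preliminary considerations}\label{sec:prelim}

\subsection{Scaling and correlation inequalities}
For $a>0$ the map
\[
\Sigma_a(x,s):=(a^{-1/d}x,\,as)
\]
preserves Lebesgue measure and adjacency, and hence the law of $\G$. We refer to this as \emph{scaling}. For instance, $\theta_{r,Kr}$ is the probability that $B(1)\lra B(K)^\cm$ in $\G_{(0,r^d]}$. Therefore
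\begin{equation}\label{eq:Theta}
\theta_{r,Kr}\ \uparrow\ \Theta_K:=\P\big(B(1)\lra B(K)^\cm\text{ in }\G\big)\qquad\text{as }r\uparrow\infty.
\end{equation}

We use three standard facts about Poisson processes.
\begin{itemize}
\item \emph{Mecke's formula} \cite[Chapter~4]{LP}. The expectation of a sum over $k$-tuples of distinct vertices is the integral, over $k$ points, of the expected summand for the process with these points added.
\item \emph{The FKG inequality} \cite[Chapter~20]{LP}. Two increasing events, or two decreasing events, are positively correlated.
\item \emph{The BK inequality} \cite{vdB}. The probability that increasing events $A_1,\dots,A_k$ are witnessed by disjoint finite sets of vertices is at most $\prod_i\P(A_i)$. This extends from bounded windows to the whole space by monotone convergence.
\end{itemize}

For two points $\x,\y$ and $S>0$, let $\tau_S(\x,\y)$ be the probability that, once they are added to $\G$, they are joined by a path whose interior vertices are all born at or after time $S$.

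\subsection{Young vertices do not cross}

\begin{lemma}\label{lem:dust}
Let $\beta<\widehat\beta_c$ and choose $K>1$ with $\Theta_K<1$.
\begin{enumerate}
\item[(a)] We have $\P\big(B(1)\lra B(R)^\cm\text{ in }\G_{[1,\infty)}\big)\le Ce^{-cR}$ for all $R\ge1$.
\item[(b)] For each $y\in\R^d$, almost surely there are arbitrarily small $r$ such that no path of $\G$ joins $B(y,r)$ to $B(y,Kr)^\cm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $a\uparrow\infty$, the events $\{B(1)\lra B(K)^\cm\text{ in }\G_{[a,\infty)}\}$ decrease to a tail event of probability at most $\Theta_K<1$. By Kolmogorov's zero-one law it has probability zero. Scaling gives
\begin{equation}\label{eq:zero}
\P\big(B(L)\lra B(KL)^\cm\text{ in }\G_{[1,\infty)}\big)\to0\qquad\text{as }L\to\infty.
\end{equation}
Edges of $\G_{[1,\infty)}$ have length at most $\beta^{1/d}$. Take $L\ge\beta^{1/d}$ and call $z\in(L/\sqrt d)\Z^d$ bad if $B(z,L)\lra B(z,KL)^\cm$ in $\G_{[1,\infty)}$. This depends only on the vertices in $B(z,(K+1)L)$.

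If $R\ge2KL+1$ and a path from $B(1)$ to $B(R)^\cm$ visits $B(z,L)$, then $z$ is bad. Such a path therefore yields a self-avoiding sequence of at least $cR/L$ bad sites, which starts in $B(L+1)$ and has steps of length at most $3L$. There are at most $C^j$ sequences of length $j$ of this kind, and each contains $cj$ sites whose states are independent. Here $c$ and $C$ do not depend on $L\ge1$. By~\eqref{eq:zero} and a union bound, the claim follows once $L$ is large enough.

(b) We may take $y=0$. The map $\Sigma_{2^d}$ acts on the Poisson process as a mixing transformation, because its high powers move each slab $\R^d\times[1/a,a]$ off itself. The events in question for $r=2^{-j}$ are the images of one event of probability $1-\Theta_K>0$. By the ergodic theorem infinitely many of them occur.
\end{proof}

The neighbours of $\bo$ in $\cC$ lie within distance $\beta^{1/d}$ of the origin. Hence, for $\beta<\widehat\beta_c$, the radius $\mathsf R:=\sup\{|y|\colon(y,t)\in\cC\}$ has an exponential tail. For the same reason,
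\begin{equation}\label{eq:tau}
\tau_1\big((x,s),(y,t)\big)\le Ce^{-c|x-y|}\qquad\text{for all }s,t\ge1.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:phase}: positivity}
We use the recursion of Gou\'er\'e~\cite{Gou}. Work in $\G_{(0,1]}$ with $\beta\le1$. Let $g(L)$ be the probability that a path inside $B(3L)$ joins $B(L)$ to $B(2L)^\cm$. Let $e(L)$ be the probability that some edge of length at least $L$ has an endpoint in $B(30L)$. Then
\begin{equation}\label{eq:gou}
\theta_{L,2L}\le g(L)+e(L),\qquad g(10L)\le C_1g(L)^2+e(L),
\end{equation}
with $C_1=C_1(d)$. The first inequality is immediate. For the second, a crossing without edges of length at least $L$ visits both shells $\{10L\le|x|<11L\}$ and $\{18L\le|x|<19L\}$. Cover each shell by boundedly many balls of radius $L$ centred in it. The event defining $g(L)$ then occurs around one centre in each shell, and these two events are independent.

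We claim that $e(L)\le C_2\beta$ with $C_2=C_2(d,\gamma)$. By scaling it suffices to consider edges of $\G$ of length at least $1$ with an endpoint in $B(30)$. Let $s\le t$ be the birth times of the endpoints. Since $\rho(s,t)\ge1$, we have $s\le1$.
\begin{itemize}
\item If $t\ge1$, then $\rho(s,1)\ge1$ and the older endpoint is within distance $31\rho(s,1)$ of the origin. The expected number of such vertices is at most $C\int_0^1\beta s^{-\gamma}\de s\le C\beta$.
\item The expected number of edges with $t<1$ and an endpoint in $B(30)$ is at most $C\int_0^1\int_0^t\beta s^{-\gamma}t^{\gamma-1}\de s\de t\le C\beta$.
\end{itemize}

Now let $4C_1C_2\beta\le1$. As $g(L)\le\omega L^d$, we have $g(L)\le2C_2\beta$ for small $L$, and then for all $L$ by~\eqref{eq:gou}. Thus $\sup_L\theta_{L,2L}\le3C_2\beta$, which is less than $1$ for small $\beta$.\qed

\subsection{Proof of Proposition~\ref{prop:phase}: dimension one}
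Let $d=1$ and $\widehat\beta_c<\beta_1<\beta$. We show that $\G_{(0,1]}$ has an infinite component at density $\beta$. Step~2 is the second moment argument familiar from random coverings, and Step~3 adapts the renormalisation of Duminil-Copin, Garban and Tassion~\cite{DGT}.

A path \emph{spans} $[a,b]$, where $a<b$, if it has a vertex in $(-\infty,a]$ and one in $[b,\infty)$. We will use the following observation.
\begin{equation}\label{eq:over}
\parbox{0.82\textwidth}{If a path of $\G_{[S,\infty)}$ spans $[a,b]$, then every vertex $(x,s)$ with $x\in[a,b]$ and $s<S$ is adjacent to it.}
\end{equation}
Indeed, $x$ lies between the endpoints $(y,t)$ and $(z,u)$ of some edge of the path, and $|x-z|\le|y-z|\le\rho(t,u)\le\rho(s,u)$.

\smallskip\noindent\emph{Step 1: At density $\beta_1$, every bounded interval is almost surely spanned in $\G_{[1,\infty)}$.}
We have $\Theta_K=1$ for all $K>1$. With positive probability, independently of $\G_{[1,\infty)}$, there is no vertex $(x,s)$ with $s<1$ and $|x|\le K+\rho(s,1)$. On this event every path from $B(1)$ stays in $\G_{[1,\infty)}$ up to and including its first vertex outside $B(K)$. Hence $B(1)\lra B(K)^\cm$ in $\G_{[1,\infty)}$ almost surely. By FKG and symmetry, the probability of crossing in neither direction is at least the square of the probability of not crossing to the right. So $[1,K]$ is spanned almost surely, and translation invariance completes the step.

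\smallskip\noindent\emph{Step 2: At density $\beta$ there are $\delta,\eps>0$ such that, for all $0<s<t$,}
\begin{equation}\label{eq:bridge}
\P\big(\text{no edge of $\G_{[s,t)}$ spans }[-\delta/t,\delta/t]\big)\le C(s/t)^{1+\eps}.
\end{equation}
An edge \emph{covers} the points strictly between its endpoints. Let $q_b(T)$ be the probability, at density $b$, that no edge of $\G_{[1,T)}$ covers $0$. Independence and scaling give $q_b(ST)\le q_b(S)q_b(T)$. Since $q_b(2)<1$, it follows that $q_b(T)\to0$ for every $b>0$.

An edge that covers $0$ and joins a vertex born before $S$ to one born at or after $S$ has an older endpoint $(x,s)$ with $|x|\le\rho(s,S)$. With probability $e^{-2b/(1-\gamma)}$ no vertex born before $S$ satisfies this inequality. By FKG, $q_b(ST)\ge c\,q_b(S)q_b(T)$. Writing $q=q_{\beta_1}$, Fekete's lemma therefore provides $\zeta>0$ with
\[
T^{-\zeta}\le q(T)\le CT^{-\zeta}.
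\]

Suppose that $\zeta<1$. Let $Z_T$ be the compact set of points of $[0,1]$ not covered in $\G_{[1,T)}$. For distinct $x,y\in[0,1]$ put $S=1\vee(3\beta_1/|x-y|)$. Edges of $\G_{[S,\infty)}$ have length at most $|x-y|/3$, so for $S\le T$ independence gives
\[
\P(x,y\in Z_T)\le q(S)\,q(T/S)^2\le CT^{-2\zeta}|x-y|^{-\zeta}.
\]
For $S>T$ the same final bound follows from $\P(x\in Z_T)=q(T)$. Hence $\E[\vol(Z_T)^2]\le C(\E\vol(Z_T))^2$, and $Z_T\neq\emptyset$ with probability at least $c$.

The sets $Z_T$ decrease in $T$, so with positive probability some $x\in[0,1]$ is not covered in $\G_{[1,\infty)}$. By Mecke's formula and $q(T)\to0$, almost surely all vertex positions are covered, so $x$ is not one of them. Then no path of $\G_{[1,\infty)}$ spans $[-1,2]$, contradicting Step~1. Thus $\zeta\ge1$.

After a dilation of space, density $b$ becomes density $1$ on a Poisson process of intensity $b$. By superposition,
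\[
q_\beta(T)\le q_{\beta_1}(T)\,q_{\beta-\beta_1}(T)=o(1/T).
\]
Choose $T_0>1$ and $\eps>0$ with $q_\beta(T_0)<T_0^{-1-\eps}$. For small $\delta$, the probability that no edge of $\G_{[1,T_0)}$ spans $[-\delta,\delta]$ is still at most $T_0^{-1-\eps}$. Applying this, after scaling, to the $\lfloor\log(t/s)/\log T_0\rfloor$ disjoint intervals $[sT_0^j,sT_0^{j+1})\subset[s,t)$ gives~\eqref{eq:bridge}.

\smallskip\noindent\emph{Step 3: Renormalisation.}
Fix $a$ with $a\eps\ge2+\eps$. For $k\ge k_0$ define
\[
s_{k+1}:=s_k/k^a,\qquad L_k:=k/s_k,
\]
where the large integer $k_0$ and then $s_{k_0}\in(0,1)$ are chosen below. The constants in this step do not depend on $k_0$ or $s_{k_0}$.

A \emph{$k$-block} is an interval of length $L_k$. It is \emph{good} if it is spanned in $\G_{[s_k,1]}$, and \emph{bad} otherwise. Let $u_k$ be the probability that it is bad. Edges of $\G_{[s_k,1]}$ have length at most $\beta/s_k\le L_k$, so blocks at distance more than $2L_k$ are independent.

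Let $I$ be a $(k+1)$-block and $I'$ the concentric interval of three times its length. Cover $I'$ by at most $Ck^a$ consecutive $k$-blocks, each overlapping the next by half. Consider the following events.
\begin{enumerate}
\item[(E1)] Every overlap contains a vertex born in $[s_k/2,s_k)$.
\item[(E2)] No two bad blocks are at distance more than $2L_k$.
\item[(E3)] For every bad block, with centre $x$ say, an edge of $\G_{[s_{k+1},s_k)}$ spans the interval $[x-5L_k,x+5L_k]$.
\end{enumerate}
Together they imply that $I$ is good. By (E1) and~\eqref{eq:over}, the spanning paths of consecutive good blocks are connected in $\G_{[s_{k+1},1]}$. This proves the claim if there is no bad block.

Otherwise let $x$ be the centre of a bad block. By (E2), all blocks meeting $(-\infty,x-5L_k]$ are good, so their paths belong to one connected set. The same holds for the blocks meeting $[x+5L_k,\infty)$. If $x$ is at distance more than $5L_k$ from $I$, one of these two sets spans $I$. If not, the edge in (E3), which has length at most $\beta L_{k+1}/(k+1)$, has both endpoints in $I'$. By~\eqref{eq:over} it joins the two sets, and again $I$ is spanned.

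To bound the probability that (E3) fails we use~\eqref{eq:bridge} with $s=s_{k+1}$ and $t=\delta s_k/(5k)$. The vertices involved are independent of the states of the blocks. Adding the three failure probabilities gives
\[
u_{k+1}\le Ck^ae^{-k/4}+Ck^{2a}u_k^2+Ck^{a}u_k\,k^{(1-a)(1+\eps)}.
\]
The last term is at most $Cu_k/k$. Hence, for $k_0$ large, $u_k\le k^{-3a}$ implies $u_{k+1}\le(k+1)^{-3a}$. By scaling, $u_{k_0}$ is the probability that $[0,k_0]$ is not spanned in $\G_{[1,1/s_{k_0}]}$. By Step~1 this is at most $k_0^{-3a}$ for small $s_{k_0}$. So $u_k\le k^{-3a}$ for all $k\ge k_0$.

Let $V_k$ be the set of vertices in $[0,L_{k+1}]$ born before $s_k$, and take $I=[0,L_{k+1}]$. By the Borel--Cantelli lemma, for all large $k$ every block is good and (E1) holds. By~\eqref{eq:over}, $V_k$ then lies in one component of $\G_{(0,1]}$. The size of $V_k\cap V_{k+1}$ is Poisson with mean $k+1$, so it tends to infinity almost surely. Hence there is an infinite component.\qed

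\section{The growth exponent}\label{sec:exp}

From now on we assume $0<\beta<\widehat\beta_c$.

\subsection{The geometric argument}
For $0<s\le S\le T$ define
\[
m(s,S,T):=\int_S^T\!\!\int_{\R^d}\tau_S\big((0,s),(y,t)\big)\Big(\frac Tt\Big)^\gamma\de y\de t.
\]
This is the expected weight at time $T$ of the vertices that a vertex born at time $s$ reaches through $\G_{[S,\infty)}$. By Mecke's formula,
\begin{equation}\label{eq:v}
m(T)=T^\gamma+m(1,1,T)=T^\gamma+\int_1^Tv(t)\Big(\frac Tt\Big)^\gamma\de t,
\end{equation}
where $v(t):=\int\tau_1(\bo,(y,t))\de y$. The function $v$ is bounded by~\eqref{eq:tau}, so $m$ is finite.

The first lemma compares a strong vertex with one born at time $S$.

\begin{lemma}[Strong centre]\label{lem:strong}
For $0<s\le S\le T$ we have
\[
m(s,S,T)\le(S/s)^\gamma\,m(1,1,T/S).
\]
\end{lemma}

\begin{proof}
We use the classical fact that, for countably many closed balls and $\lambda\ge1$,
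\begin{equation}\label{eq:dil}
\vol\Big(\bigcup_i\bar B(z_i,\lambda r_i)\Big)\le\lambda^d\vol\Big(\bigcup_i\bar B(z_i,r_i)\Big).
\end{equation}
To see this, it suffices to take finitely many balls with $r_1\ge r_2\ge\cdots$. The contraction by $1/\lambda$ about $z_i$ moves the points of $\bar B(z_i,\lambda r_i)$ by at most $(\lambda-1)r_i$. It therefore maps $\bar B(z_i,\lambda r_i)\setminus\bigcup_{j<i}\bar B(z_j,\lambda r_j)$ into $\bar B(z_i,r_i)\setminus\bigcup_{j<i}\bar B(z_j,r_j)$. Summing over $i$ gives~\eqref{eq:dil}.

For $t\ge S$, add $(0,t)$ to $\G_{[S,\infty)}$ and let $\cD$ be its component. By translation invariance,
\[
\int\tau_S\big((0,s),(y,t)\big)\de y=\int\tau_S\big((x,s),(0,t)\big)\de x=\E\vol\Big(\bigcup_{(z,u)\in\cD}\bar B(z,\rho(s,u))\Big).
\]
For $u\ge S$ we have $\rho(s,u)=(S/s)^{\gamma/d}\rho(S,u)$. By~\eqref{eq:dil}, $m(s,S,T)\le(S/s)^\gamma m(S,S,T)$. Finally, $m(S,S,T)=m(1,1,T/S)$ by scaling.
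\end{proof}

\begin{proposition}[Geometric argument]\label{prop:geo}
For all $S,T\ge1$ we have
\[
m(ST)\le m(S)\,m(T).
\]
Consequently $T^\alpha\le m(T)\le T^{\alpha+o(1)}$ as $T\to\infty$.
\end{proposition}

\begin{proof}
The vertices of $\cC$ born by time $S$ contribute $T^\gamma m(S)$ to $m(ST)$.

For a vertex of $\cC$ born in $(S,ST]$, take a path to it from $\bo$ and cut this path at its last vertex $\y$ born by time $S$. The two pieces have disjoint interiors, and the interior of the second lies in $\G_{[S,\infty)}$. We distinguish $\y=\bo$ from $\y=(y,t)\ne\bo$. By Mecke's formula and BK, these vertices contribute at most
\[
m(1,S,ST)+\int_1^S\!\!\int\tau_1\big(\bo,(y,t)\big)\,m(t,S,ST)\de y\de t.
\]
By Lemma~\ref{lem:strong} and~\eqref{eq:v}, this is at most $m(S)\,m(1,1,T)=m(S)(m(T)-T^\gamma)$. Adding the two contributions gives the inequality. As $m$ is nondecreasing, the last assertion follows from Fekete's lemma.
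\end{proof}

Lemma~\ref{lem:strong} also bounds the probability of reaching an old vertex. Let $\phi_\sigma(u)$ be the probability that, when $(0,u)$ is added to $\G$, its component contains a vertex born before time $\sigma$. In particular $\phi_\sigma(u)=1$ for $u<\sigma$.

\begin{corollary}\label{cor:climb}
For $0<\sigma\le t$ we have
\[
\int_0^t\phi_\sigma(u)\Big(\frac tu\Big)^\gamma\de u\le\frac{\sigma}{1-\gamma}\,m(t/\sigma).
\]
\end{corollary}

\begin{proof}
For $u\ge\sigma$, stopping a path at its first vertex born before $\sigma$ gives
\[
\phi_\sigma(u)\le\int_0^\sigma\!\!\int\tau_\sigma\big((x,s),(0,u)\big)\de x\de s.
\]
So the integral in the statement is at most $\int_0^\sigma\big((t/s)^\gamma+m(s,\sigma,t)\big)\de s$. By Lemma~\ref{lem:strong} and~\eqref{eq:v}, the integrand is at most $(\sigma/s)^\gamma m(t/\sigma)$.
\end{proof}

\subsection{Bounds on the exponent}

\begin{lemma}\label{lem:lessone}
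We have $\alpha<1$.
\end{lemma}

\begin{proof}
Let $F\subset\R^d$ be the closure of the set of positions in $\cC$. We first show that $\vol(F)=0$ almost surely.

Fix $y\ne0$. The neighbours of $\bo$ in $B(y,|y|/2)$ have bounded birth times. So there are finitely many, and almost surely none is positioned at $y$. By Lemma~\ref{lem:dust}(b) there is $r>0$ such that $B(y,Kr)$ contains neither $\bo$ nor a neighbour of $\bo$, and no path of $\G$ joins $B(y,r)$ to $B(y,Kr)^\cm$. Then $\cC$ has no vertex in $B(y,r)$. Hence $\P(y\in F)=0$, and the claim follows from Fubini's theorem.

If $(y,t)$ is adjacent to a vertex of $\cC$, then $y$ is within distance $\rho(1,t)$ of $F$. Thus
\begin{equation}\label{eq:vF}
v(t)\le\E\vol\{y\colon\operatorname{dist}(y,F)\le\rho(1,t)\}.
\end{equation}
Since $\rho(1,t)\to0$ and $\E\mathsf R^d<\infty$, dominated convergence gives $v(t)\to0$. By~\eqref{eq:v}, $m(T)=o(T)$. In particular $m(T)<T$ for some $T>1$, and so $\alpha<1$ by~\eqref{eq:m}.
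\end{proof}

\begin{lemma}\label{lem:upper}
As $\beta\downarrow0$ we have $\alpha\le\gamma+\omega\beta+o(\beta)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:vF}, $v(t)\le V:=\omega\beta\,\E[(1+\beta^{-1/d}\mathsf R)^d]$ for all $t\ge1$. Hence $m(T)\le T^\gamma(1+V(T-1))$. Letting $T\downarrow1$ in~\eqref{eq:m} gives $\alpha\le\gamma+V$.

Fix $\beta_0<\widehat\beta_c$ and let $\beta<\beta_0$. Dilating space by $(\beta_0/\beta)^{1/d}$ turns the graph of density $\beta$ into the graph of density $\beta_0$ in which each vertex is retained with probability $\beta/\beta_0$. Let $\mathsf R'$ be the radius of the component of $\bo$ in this thinned graph, so that $\beta^{-1/d}\mathsf R$ has the law of $\beta_0^{-1/d}\mathsf R'$. As $\mathsf R'$ is at most the radius without thinning, it suffices to show that $\mathsf R'\to0$ in probability.

Work at density $\beta_0$ and let $\eps>0$. By Lemma~\ref{lem:dust}(a) and scaling, there is $S$ such that $\rho(1,S)<\eps$ and
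\[
\P\big(B(\eps)\lra B(2\eps)^\cm\text{ in }\G_{[S,\infty)}\big)<\eps.
\]
With probability tending to one as $\beta\downarrow0$, no vertex in $B(2\eps+\beta_0^{1/d})$ born in $[1,S)$ is retained. If this happens and there is no such crossing, then $\mathsf R'\le2\eps$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\alpha>\gamma$, and $\alpha\ge\gamma+\omega\beta-o(\beta)$ as $\beta\downarrow0$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$ and choose $\Lambda>1$, independent of $\beta$, such that
\[
\eta-\sum_{l\ge1}\Lambda^{-l/d}>\Lambda^{-(1-\gamma)/d}.
\]
A \emph{chain} is a sequence of vertices $\x_i=(x_i,t_i)$, $0\le i\le k$, with $\x_0=\bo$ and
\[
t_i\ge\Lambda t_{i-1},\qquad \eta r_i\le|x_i-x_{i-1}|\le r_i,\qquad\text{where }r_i:=\rho(t_{i-1},t_i).
\]
Only consecutive vertices of a chain are adjacent. Indeed $r_{l+1}\le\Lambda^{-1/d}r_l$, so for $i\ge j+2$,
\[
|x_i-x_j|\ge r_{j+1}\Big(\eta-\sum_{l\ge1}\Lambda^{-l/d}\Big)>\Lambda^{-(1-\gamma)/d}r_{j+1}\ge\rho(t_j,t_i).
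\]

Call a chain \emph{pure} if, for each $i\ge1$, the only older neighbour of $\x_i$ in $\cC$ is $\x_{i-1}$. A pure chain is determined by its last vertex. The region in which an older neighbour of $\x_i$ can lie has measure at most $\int_0^{t_i}\omega\rho(u,t_i)^d\de u=\omega\beta/(1-\gamma)$. So a chain added to the Poisson process is pure with probability at least $e^{-k\omega\beta/(1-\gamma)}$.

Put $b=(1-\eta^d)\,\omega\beta\,e^{-\omega\beta/(1-\gamma)}$. We count the last vertices of pure chains using Mecke's formula. Since $\prod_{i=1}^kt_{i-1}^{-\gamma}t_i^{\gamma-1}=t_k^\gamma\prod_{i=1}^kt_i^{-1}$, we obtain
\[
m(T)\ge T^\gamma\sum_{k\ge0}b^k\int\mathbf 1\{t_i\ge\Lambda t_{i-1}\text{ for all }i,\ t_k\le T\}\prod_{i=1}^k\frac{\mathrm dt_i}{t_i}.
\]
Let $\kappa>0$ solve $\kappa\Lambda^\kappa=b$. Then
\[
\int_1^\infty m(T)\,T^{-\gamma-\kappa-1}\de T\ge\frac1\kappa\sum_{k\ge0}\Big(\frac{b\Lambda^{-\kappa}}{\kappa}\Big)^k=\infty.
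\]
By Proposition~\ref{prop:geo} this forces $\alpha\ge\gamma+\kappa$. Finally, $\kappa\sim(1-\eta^d)\omega\beta$ as $\beta\downarrow0$, and $\eta$ is arbitrary.
\end{proof}

\section{Bootstrapping: From the mean to the largest component}\label{sec:boot}

For a component $\cD$, let $|\cD|_T$ be the number of its vertices born by time $T$. Define
\[
M(T):=\sup\big\{|\cD|_T\colon\cD\text{ is a component of $\G_{[1,\infty)}$ meeting }B(1)\big\}.
\]
Call $a\ge0$ \emph{admissible} if, for every $\eps>0$, we have $M(T)\le T^{a+\eps}$ w.o.p.

\subsection{The easy bound}
By Lemma~\ref{lem:dust}(a), w.o.p.\ all components of $\G_{[1,\infty)}$ meeting $B(1)$ lie in $B(\log^2T)$. For every $\eps>0$, this ball contains w.o.p.\ at most $T^{1+\eps}$ vertices born by time $T$. Hence $a=1$ is admissible.

\subsection{The bootstrap argument}
When its oldest vertices are removed, a component breaks into pieces which live on a smaller scale. A bound that is already known controls each piece, and the geometric argument controls their expected total size. The BK inequality combines the two.

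\begin{proposition}\label{prop:boot}
If $a$ is admissible and $0<\eta<1$, then so is
\[
a':=\max\{\alpha+\eta,\ (1-\eta)a\}.
\]
\end{proposition}

\begin{proof}
Fix $\eps>0$ and put $S=T^\eta$, $\ell=\lceil\log^2T\rceil$ and $\mu=T^{a'+2\eps}$. Let $O$ be the set of vertices in $B(\ell)$ born in $[1,S)$. Call the components of $\G_{[S,\infty)}$ \emph{young}; they are independent of $O$. The following hold w.o.p.
\begin{enumerate}
\item[(i)] All components of $\G_{[1,\infty)}$ meeting $B(1)$ lie in $B(\ell)$.
\item[(ii)] $|O|\le T^{\eta+\eps}$.
\item[(iii)] Every young component $\cD$ meeting $B(\ell+\beta^{1/d})$ has $|\cD|_T\le\mu$.
\end{enumerate}
For (iii), cover the ball by $CS\ell^d$ balls of radius $S^{-1/d}$. By scaling, the supremum of $|\cD|_T$ over the young components meeting one of them has the law of $M(T/S)$. Since $a$ is admissible, this is at most $T^{(1-\eta)a+\eps}\le\mu$ w.o.p.

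Let $Y$ be the sum of $|\cD|_T$ over the young components adjacent to $O$. On (i), a component of $\G_{[1,\infty)}$ meeting $B(1)$ either is young, or consists of vertices of $O$ and young components adjacent to them. So on (i) and (iii),
\begin{equation}\label{eq:split}
M(T)\le\max\{\mu,\ |O|+Y\}.
\end{equation}

Condition on a set $O$ satisfying (ii). By Lemma~\ref{lem:strong}, Proposition~\ref{prop:geo} and $\gamma\le\alpha$, for large $T$,
\[
\E[Y\mid O]\le\sum_{(y,t)\in O}m(t,S,T)\le|O|\,S^\gamma m(T/S)\le T^{\eta+\eps+\alpha+o(1)}\le\frac\mu2.
\]
The event $\{Y\ge\mu\}$ is increasing in the vertices born at or after $S$, and it has conditional probability at most $\frac12$.

Suppose that (iii) holds and $Y\ge2\ell\mu$. Collecting the young components adjacent to $O$ one at a time, we can form $\ell$ disjoint groups, each with between $\mu$ and $2\mu$ vertices born by time $T$. Each group contains a finite witness for $\{Y\ge\mu\}$, and distinct components share no vertex. By BK this has conditional probability at most $2^{-\ell}$. Hence $Y<2\ell\mu$ w.o.p., and~\eqref{eq:split} gives $M(T)\le T^{a'+3\eps}$ w.o.p.
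\end{proof}

\begin{corollary}\label{cor:adm}
The exponent $\alpha$ is admissible.
\end{corollary}

\begin{proof}
Fix $\eta\in(0,1)$. Starting from $a=1$, finitely many applications of Proposition~\ref{prop:boot} show that $\alpha+\eta$ is admissible. As $\eta$ is arbitrary, so is $\alpha$.
\end{proof}

\subsection{The matching lower bound}
The paths behind $m(T)$ may use arbitrarily young vertices, which are not available in a finite network. We now show that this does not affect the exponent.

\begin{proposition}\label{prop:low}
For every $\eps>0$ there is $D<\infty$ such that the following holds for all large $T$. With probability at least $T^{-\eps}$, the window $B(D)\times[1,T]$ contains a connected set of at least $T^{\alpha-\eps}$ vertices whose positions have diameter at least $1/D$.
\end{proposition}

\begin{proof}
We prove the statement with $4\eps$ in place of $\eps$. By Lemma~\ref{lem:lower} we may assume that $\eps<\alpha-\gamma$.

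Fix $h>0$ with $4\sqrt d\,h\le\rho(2,2)\wedge1$ and let $Q=[0,h)^d$. Given an integer $L\ge2$, put $N=L^d$. The \emph{cells of level $k$} are the sets
\[
L^{-k}(hz+Q)\times[N^k,2N^k),\qquad z\in\Z^d.
\]
Each cell has measure $h^d$, and its vertices are pairwise adjacent. Let $A_0=Q\times[1,2)$. For a cell $A$ of level $1$, let $P_A$ be the number of pairs of vertices in $A_0\times A$ that are joined in $\G_{[1,\infty)}$.

\smallskip\noindent\emph{Step 1: One good scale.}
By scaling, $\int\tau_s((0,s),(y,t))\de y=s^{-1}v(t/s)$. Moreover $\tau_1\ge\tau_s$ for $s\ge1$. Mecke's formula therefore gives
\[
\sum_A\E P_A\ge h^d\int_1^{2}\!\!\int_{N/s}^{2N/s}v(u)\de u\de s\ge\frac{h^d}3\int_N^{3N/2}v(u)\de u.
\]
The last integral is at least $N^{\alpha-\eps}$ for arbitrarily large $L$. Otherwise, since ratios of consecutive $d$-th powers tend to $1$, we would have $\int_t^{4t/3}v(u)\de u\le t^{\alpha-\eps}$ for all large $t$. By~\eqref{eq:v} and $\alpha-\eps>\gamma$ this would give $m(T)\le CT^{\alpha-\eps}$, contradicting $m(T)\ge T^\alpha$.

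By~\eqref{eq:tau}, the cells whose cubes do not meet $B(\log^2N)$ contribute $o(1)$ to the sum. The variable $P_A$ is at most a product of two independent Poisson variables of mean $h^d$. Hence, for every $p$,
\[
\E P_A\le(\log N)^2\,\P(P_A\ge1)+O(N^{-p}).
\]
The cubes of the remaining cells lie in $O(\log^{2d}N)$ translates $hz+Q$. We can thus fix a large $L$ and some $z\in\Z^d$ such that
\begin{equation}\label{eq:children}
\sum_{A\colon\text{cube of $A$ in }hz+Q}\P(P_A\ge1)>N^{\alpha-2\eps}.
\end{equation}
By monotone convergence there is $D_0$ such that~\eqref{eq:children} remains true when only paths in $B(D_0)\times[1,D_0]$ are allowed. Call the $N$ cells in~\eqref{eq:children} the \emph{children} of $A_0$. Say that $A_0$ is \emph{linked} to a child if such a path joins the two cells.

\smallskip\noindent\emph{Step 2: Iteration.}
Every cell of level $j$ is the image of $A_0$ under $\Sigma_{N^j}$ followed by a translation. Use this map to define its children and its links to them. Distinct cells have distinct children, so the descendants of $A_0$ form a tree.

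Given $T$, let $k$ be maximal with $D_0N^k\le T$. Let $X$ be the number of descendants at level $k$ for which every link on the line of descent from $A_0$ is present. Set $X=0$, however, if the cell $A_0'$, obtained by shifting $A_0$ by $2h$ along the first axis, is empty. All these events are increasing, so FKG and~\eqref{eq:children} give
\[
\E X\ge\big(1-e^{-h^d}\big)N^{k(\alpha-2\eps)}\ge c\,T^{\alpha-2\eps}.
\]

The vertices of a cell are pairwise adjacent, and those of $A_0$ are adjacent to those of $A_0'$. So if $X\ge1$, the paths realising the links, together with a vertex of $A_0'$, form a connected set. It has at least $X$ vertices and diameter at least $h$. It lies in $B(D)\times[1,T]$ for some $D\ge1/h$ that does not depend on $T$, because the spatial extent of the links decreases geometrically with the level.

In particular $X\le M(T)$. Also $X\le N^k\le T$. By Corollary~\ref{cor:adm},
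\[
\E X\le T^{\alpha-3\eps}+T^{\alpha+\eps}\,\P\big(X\ge T^{\alpha-3\eps}\big)+O(T^{-p})
\]
for every $p$. Comparing the two bounds gives $\P(X\ge T^{\alpha-3\eps})\ge T^{-4\eps}$ for large $T$.
\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

Throughout this section $\eps>0$ is small and arbitrary.

\subsection{Proof of Theorem~\ref{thm:largest}}
The inequalities $\gamma<\alpha<1$ are Lemmas~\ref{lem:lessone} and~\ref{lem:lower}. A ball of radius $\frac14$ in the torus is isometric to a Euclidean ball, so inside it we may identify the network with $\G$.

\smallskip\noindent\emph{Lower bound.}
Put $S=n^{2\eps}$ and $T=n/S$, and take $D$ from Proposition~\ref{prop:low}. The torus contains $cS$ disjoint balls of radius $DS^{-1/d}$. By scaling, each of them independently contains, with probability at least $n^{-\eps}$, a connected set of at least $T^{\alpha-\eps}$ vertices born in $[S,n]$. Hence $S_n\ge n^{(1-2\eps)(\alpha-\eps)}$ w.o.p.

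\smallskip\noindent\emph{Upper bound.}
Put $S=n^\eps$. Call a vertex old if it is born before $S$, and call the components formed by the other vertices young. Cover the torus by $CS$ balls $B(x,S^{-1/d})$. By Lemma~\ref{lem:dust}(a) and scaling, w.o.p.\ the Euclidean young components meeting such a ball stay in $B(x,\frac1{40})$. Edges between vertices born after $S$ have length $o(1)$, so these are then also young components on the torus. With Corollary~\ref{cor:adm} we find that w.o.p.\ every young component has diameter at most $\frac1{20}$ and at most $n^{\alpha+\eps}$ vertices born by time $n$.

With probability $1-O(n^{-\eps(1-\gamma)})$ there are at most $2S$ old vertices and all are born after $s_0:=S^{\gamma-1}$. Condition on such a set of old vertices. Let $Y$ count the vertices born in $[S,n]$ that are joined to some old vertex by a path which stays within distance $\frac14$ of it and contains no other old vertex. By Lemma~\ref{lem:strong}, the conditional mean of $Y$ is at most
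\[
2S\,(S/s_0)^\gamma\,m(n/S)\le n^{\alpha+3\eps+o(1)}.
\]
So $Y\le n^{\alpha+4\eps}$ except with probability at most $n^{-\eps+o(1)}$.

Since $\rho(s_0,S)\to0$, the diameter bound ensures that $Y$ counts all vertices born by time $n$ in young components adjacent to an old vertex. Therefore $S_n\le2S+n^{\alpha+4\eps}$ with probability $1-O(n^{-c})$.

By the Borel--Cantelli lemma, almost surely both bounds hold for all large $n$ of the form $2^j$. As $S_n$ is nondecreasing in $n$, the theorem follows.\qed

\subsection{Proof of Theorems~\ref{thm:cross} and~\ref{thm:size}}
Consider a translation invariant property of a vertex. By Mecke's formula, its Palm probability is $\omega^{-1}$ times the expected number of vertices in $B(1)\times(0,1]$ that have it. This number is bounded by a Poisson variable, so H\"older's inequality gives
\begin{equation}\label{eq:palm}
\P^*(\text{property})\le C_\eps\,\P\big(\text{some vertex in $B(1)\times(0,1]$ has the property}\big)^{1-\eps}.
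\end{equation}

\smallskip\noindent\emph{Lower bounds.}
Apply $\Sigma_{1/T}$ to Proposition~\ref{prop:low}. With probability at least $T^{-\eps}$, the window $B(DT^{1/d})\times(0,1]$ contains a connected set of at least $T^{\alpha-\eps}$ vertices with diameter at least $T^{1/d}/D$. The window has volume $CT$, so by Mecke's formula
\[
\P^*\Big(|\cC^*|\ge T^{\alpha-\eps}\text{ and }(0,U)\lra B\big(\tfrac{T^{1/d}}{2D}\big)^\cm\Big)\ge c\,T^{\alpha-1-2\eps}.
\]
Choosing $T=k^{1/(\alpha-\eps)}$ gives the lower bound in Theorem~\ref{thm:size}. Choosing $T=(2DR)^d$ gives the lower bound on the one-arm probability. By~\eqref{eq:palm},
\begin{equation}\label{eq:arm}
\P^*\big((0,U)\lra B(K+1)^\cm\big)\le C_\eps\,\theta_{1,K}^{1-\eps}.
\end{equation}
Together with~\eqref{eq:Theta}, this gives $\theta_{r,Kr}\ge\theta_{1,K}\ge K^{-d(1-\alpha)-o(1)}$ for all $r\ge1$.

\smallskip\noindent\emph{Upper bound on crossings.}
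By~\eqref{eq:Theta} and~\eqref{eq:arm} it suffices to bound $\Theta_K$. Put $t=K^\eps$ and $\sigma=K^{\eps-d}$. By Lemma~\ref{lem:dust}(a) and scaling, w.o.p.\ as $K\to\infty$, no path of $\G_{[t,\infty)}$ joins $B(1)$ to $B(2)^\cm$, and no path of $\G_{[\sigma,\infty)}$ joins $B(1)$ to $B(K)^\cm$.

On this event, every path of $\G$ from $B(1)$ to $B(K)^\cm$ contains a vertex born before $\sigma$. Let $(x,u)$ be its first vertex born before $t$. Either this is the starting vertex, or its predecessor lies in $B(2)$ and is born at or after $t$. In both cases
\[
|x|\le2+\rho(u,t)\le C(t/u)^{\gamma/d}.
\]
By Mecke's formula, Corollary~\ref{cor:climb} and Proposition~\ref{prop:geo}, for every $p$,
\begin{align*}
\Theta_K&\le C\int_0^t\phi_\sigma(u)\Big(\frac tu\Big)^\gamma\de u+O(K^{-p})\\
&\le C\sigma\,m(K^d)+O(K^{-p})=K^{-d(1-\alpha)+\eps+o(1)}+O(K^{-p}).
\end{align*}
This completes the proof of Theorem~\ref{thm:cross}.

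\smallskip\noindent\emph{Upper bound on the size.}
Put $T=k^{1/(\alpha+\eps)}$. By Corollary~\ref{cor:climb} with $t=1$, the probability that $\cC^*$ contains a vertex born before $1/T$ is at most $Cm(T)/T=T^{\alpha-1+o(1)}$.

A component of $\G_{(0,1]}$ without such a vertex lies in $\G_{[1/T,1]}$. The map $\Sigma_T$ sends this graph to $\G_{[1,T]}$ and $B(1)$ into itself. So the probability that such a component meets $B(1)$ and has at least $k$ vertices is at most $\P(M(T)\ge T^{\alpha+\eps})$. By Corollary~\ref{cor:adm} and~\eqref{eq:palm}, the corresponding Palm probability is $O(T^{-p})$ for every $p$. Hence
\[
\P^*(|\cC^*|\ge k)\le k^{-\frac{1-\alpha}{\alpha+\eps}+o(1)},
\]
which completes the proof of Theorem~\ref{thm:size}.\qed

\subsection{Proof of Theorem~\ref{thm:small}}
Increasing $\beta$ adds edges, so $m(T)$ and $\alpha$ are nondecreasing in $\beta$. The expansion follows from Proposition~\ref{prop:phase} and Lemmas~\ref{lem:upper} and~\ref{lem:lower}.\qed

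\end{document}
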